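\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\VV}{\mathbb V}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Exact rates in local limit theorems for the Dickman distribution]{Exact rates in the strong and almost sure local limit theorems for a model of the Dickman distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F15; secondary 60F05, 60C05, 11N25}

\begin{document}

\begin{abstract}
Put $T_n:=\sum_{k\le n}kZ_k$, where the $Z_k$ are independent Bernoulli variables of mean $1/k$, and let $\varrho$ be Dickman's function. We show that, for an explicit constant $\kappa>2$,
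\[
\sum_{m\ge0}\Big|\PP(T_n=m)-\frac{\e^{-\gamma}}n\varrho\Big(\frac mn\Big)\Big|=\frac\kappa n+O\Big(\frac1{n^2}\Big).
\]
This corrects the rate $2(\log n)/(\pi^2n)$ stated by La Bret\`eche and Tenenbaum. For each $u>0$, we prove that the number $L_N$ of $n\le N$ with $T_n=\lfloor un\rfloor$ satisfies
\[
\limsup_{N\to\infty}\ \pm\frac{L_N-\e^{-\gamma}\varrho(u)\log N}{\sqrt{2\log N\log\log\log N}}=\sigma(u)\quad\text{a.s.},
\]
with an explicit $\sigma(u)>0$. Finally, we determine all integer sequences $m_n\sim un$ along which the almost sure local limit theorem holds.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\varrho$ be Dickman's function. It vanishes for $u<0$, equals $1$ on $[0,1]$, and satisfies $u\varrho(u)=\int_{u-1}^u\varrho(v)\dd v$ for $u>1$. Its integral is $\e^\gamma$, where $\gamma$ is Euler's constant, so $\varrho_0:=\e^{-\gamma}\varrho$ is a probability density. The corresponding law, the Dickman distribution, governs friable integers \cite[ch.~III.5]{Te} as well as random permutations and other logarithmic structures \cite{ABT}.

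Consider independent variables $Z_k\in\{0,1\}$ with $\PP(Z_k=1)=1/k$, and write $T_n:=\sum_{1\le k\le n}kZ_k$. Hwang \& Tsai \cite{HT} analysed the quickselect algorithm by means of the weak convergence of $T_n/n$ to the Dickman distribution. The speed is $O(1/n)$ in a smooth Wasserstein metric (Bhattacharjee \& Goldstein \cite{BG}) and has exact order $1/n$ in the Kolmogorov metric (Bhattacharjee \& Schulte \cite{BS}; see \cite{Bh} for random weights). At the local level, Giuliano, Szewczak \& Weber \cite{GSW} proved that
\[
v_n:=\sum_{m\ge0}\Big|\PP(T_n=m)-\frac1n\varrho_0\Big(\frac mn\Big)\Big|
\]
tends to $0$. La Bret\`eche \& Tenenbaum \cite[th.~1.1]{BT} then stated that
\begin{equation}\label{old}
v_n=\frac{2\log n}{\pi^2n}\Big\{1+O\Big(\frac1{\log_2n}\Big)\Big\},
\end{equation}
where $\log_k$ stands for the logarithm iterated $k$ times.

We show that $v_n$ is of smaller order than this, and we find its asymptotic value. Define
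\[
\sum_{m\ge0}a_mz^m:=z\prod_{k\ge2}\Big(1+\frac{z^k}{k-1}\Big),\qquad b_m:=a_m-\e^{-\gamma},
\]
and let $g$ vanish for $u<1$ and be given for $u\ge1$ by
\[
g(u):=\Big(\frac12+\frac{\log2-\frac12}u\Big)\varrho_0(u-1)-\int_1^2\varrho_0(u-v)\frac{\dd v}{v^2}.
\]

\begin{theorem}\label{T1}
We have $\sum_{m\ge J}|b_m|\ll1/J$ for $J\ge1$, and
\begin{equation}\label{expansion}
\sum_{m\ge0}\Big|\PP(T_n=m)-\frac1n\varrho_0\Big(\frac mn\Big)-\frac{b_m}n-\frac1{n^2}g\Big(\frac mn\Big)\Big|\ll\frac1{n^2}\qquad(n\ge1).
\end{equation}
Consequently,
\begin{equation}\label{vn}
v_n=\frac\kappa n+O\Big(\frac1{n^2}\Big),\qquad\text{with}\quad\kappa:=\sum_{m\ge0}|b_m|+\int_1^\infty|g(u)|\dd u.
\end{equation}
\end{theorem}

Since $(a_0,a_1,a_2,a_3)=(0,1,0,1)$, we have $\kappa>2$. The bound \eqref{expansion} is optimal. Indeed $\PP(T_n=m)=a_m/n$ for $m\le n+1$, so the single term $m=n+1$ is asymptotic to $\e^{-\gamma}(1-\log2)/n^2$.

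Formula \eqref{old} is therefore incorrect, and the cause is a sign. In the integration by parts preceding formula (2.13) of the arXiv version of \cite{BT}, the boundary term is $(-1)^{m+1}\{G(\pi)-G(-\pi)\}/m=2(-1)^m/(\pi m)$, whereas its opposite is written. The main terms of formulae (2.11) and (2.13) there cancel instead of adding up. Our proof does not use that computation.

Let $Y_n$ be defined like $T_n$, but with Poisson variables of mean $1/k$ in place of the $Z_k$. As noted in \cite{BT}, a result of Manstavi\v cius \cite{Ma} shows that the analogue of $v_n$ for $Y_n$ is $O(1/n)$. Thus the two models converge at the same rate. With $g_0(u):=\frac12\{(1-u)\varrho_0'(u)-\varrho_0(u)\}$, our proof also gives
\begin{equation}\label{TY}
\sum_{m\ge0}|\PP(T_n=m)-\PP(Y_n=m)|=\frac1n\Big\{\sum_{m\ge0}|b_m|+\int_0^\infty|g(u)-g_0(u)|\dd u\Big\}+O\Big(\frac1{n^{3/2}}\Big).
\end{equation}

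\medskip
We turn to almost sure results. Fix $u>0$ and \emph{any} sequence of positive integers with $m_n\sim un$; no monotonicity is assumed. Put
\[
L_N:=|\{n\le N:T_n=m_n\}|,\qquad\vartheta(m):=|\{n\ge1:m_n=m\}|.
\]
Theorem \ref{T1} implies that $\EE(L_N)=\sum_{n\le N}\varrho_0(m_n/n)/n+O(1)$. The almost sure local limit theorem is the assertion that, with probability one,
\begin{equation}\label{asllt}
L_N\sim\varrho_0(u)\log N\qquad(N\to\infty).
\end{equation}
It was proved in \cite{GSW} for strictly increasing sequences; see also the survey \cite{SW}. For non-decreasing sequences, \cite[th.~1.2]{BT} asserts \eqref{asllt} when $\vartheta(m)=o(\log m)$. When $\vartheta(m)\ll(\log m)^\alpha$ with $0\le\alpha<1$, it bounds the random part of the error by $(\log N)^{(2+\alpha)/3+o(1)}$.

To describe the true fluctuations, let $f_y(v):=\one_{(1,y]}(v)/v$ and $\omega(w,y):=\sum_{r\ge1}f_y^{*r}(w)/r!$. Up to normalization, this is Friedlander's function \cite{Fri}. Put
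\[
\chi(u):=\int_1^\infty\{\omega(uy-u,y)-\varrho_0(u)\}\frac{\dd y}y,\qquad
\Sigma_N:=\sum_{\substack{k,n\le N\\ m_k=m_n}}\frac1n\ \ge\log N.
\]

\begin{theorem}\label{T2}
Assume that $\vartheta(m)\ll(\log2m)^\alpha$ with $0\le\alpha<1$. Then
\begin{equation}\label{var}
s_N^2:=\VV(L_N)\sim\varrho_0(u)\{\Sigma_N+2\chi(u)\log N\}\asymp\Sigma_N\qquad(N\to\infty).
\end{equation}
If $\alpha<\frac12$, or more generally if $\Sigma_N\gg(\log N)^\beta$ for some $\beta>2\alpha$, then $\{L_N-\EE(L_N)\}/s_N$ tends in law to a standard Gaussian variable, and
\[
\limsup_{N\to\infty}\ \pm\frac{L_N-\EE(L_N)}{\sqrt{2s_N^2\log_2s_N}}=1\quad\text{a.s.}
\]
\end{theorem}

For $m_n=\lfloor un\rfloor$, where finitely many zero terms may be replaced by $1$, this yields the law of the iterated logarithm of the abstract, with
\begin{equation}\label{sigma}
\sigma(u)^2=\varrho_0(u)\{2q+1-uq(q+1)+2\chi(u)\}>0,\qquad q:=\lfloor1/u\rfloor.
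\end{equation}

Our last result needs no hypothesis on $\vartheta$. Let $I_r:=\{m:2^r<\log m\le2^{r+1}\}$ and
\[
\lambda_r(y):=\sum_{\substack{m\in I_r\\ \vartheta(m)>2^ry}}\frac1m,\qquad
P_r(\varepsilon):=\max_{j\ge1}\Big(\min\Big\{\frac12,\frac{\lambda_r(\varepsilon/j)}j\Big\}\Big)^j,
\]
where $j$ runs over the integers.

\begin{theorem}\label{T3}
Relation \eqref{asllt} holds almost surely if
\[
\text{\rm(i)}\ \sum_{\substack{m\le N\\ \vartheta(m)>\log m}}\frac{\vartheta(m)}m=o(\log N)\qquad\text{and}\qquad
\text{\rm(ii)}\ \sum_{r\ge1}P_r(\varepsilon)<\infty\ \text{ for all }\varepsilon>0.
\]
If either condition fails, \eqref{asllt} has probability zero. In all cases, with $\Theta_N:=\max_{n\le N^2}\vartheta(m_n)$,
\begin{equation}\label{general}
L_N-\EE(L_N)\ll\sqrt{\Theta_N\log N\log_3N}+\Theta_N\log_3N\quad\text{a.s.}
\end{equation}
\end{theorem}

In particular, $\vartheta(m)=o(\log m/\log_3m)$ implies \eqref{asllt}. This is best possible: for every $c>0$ we construct a non-decreasing sequence with $\vartheta(m)\le\{c+o(1)\}\log m/\log_3m$ for which \eqref{asllt} fails almost surely. So the condition $\vartheta(m)=o(\log m)$ of \cite{BT} gives convergence in probability only. Also, \eqref{general} replaces the exponent $(2+\alpha)/3$ by $(1+\alpha)/2$, and it is attained for every $\alpha\in[0,1)$. The threshold $\log m/\log_3m$ and condition (ii) are counterparts of the criteria of Prokhorov \cite{Pr} and Nagaev \cite{Na} for the strong law of large numbers with independent summands.

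\section{Proof of Theorem \ref{T1}}

We work in the Banach algebra $\mathcal A$ of series $\varphi=\sum_{m\ge0}\varphi_mz^m$ with $\|\varphi\|:=\sum|\varphi_m|<\infty$. In an identity between series, $O(\eta)$ denotes an element of norm $\ll\eta$. Put $\Delta:=1-z$ and $x_k:=(z^k-1)/k$, so that $\|x_k\|=2/k$ and $\|x_k/\Delta\|=1$. The generating functions of $T_n$ and $Y_n$ are
\[
\Phi_n:=\prod_{k\le n}(1+x_k),\qquad\Psi_n:=\prod_{k\le n}\e^{x_k},
\]
and their quotient tends in $\mathcal A$ to $R:=\prod_{k\ge1}(1+x_k)\e^{-x_k}$. We begin with $R$. Isolating the first terms of the logarithm, as we do below, is the classical way to treat the related product $\prod(1+z^k/k)$; see \cite{FFGPP}.

\begin{lemma}\label{LR}
We have $R=1+\Delta H$, where $\sum_{m\ge J}|H_m|\ll1/J$ and $(H+\log2)/\Delta\in\mathcal A$. Moreover $b_m=\e^{-\gamma}H_m$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the space of those $\varphi\in\mathcal A$ for which
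\[
\|\varphi\|_*:=\|\varphi\|+\sup_{J\ge1}J\sum_{m\ge J}|\varphi_m|+\Big\|\frac{\varphi-\varphi(1)}\Delta\Big\|<\infty.
\]
It is complete, and $\|\varphi\psi\|_*\le2\|\varphi\|_*\|\psi\|_*$. A polynomial of degree at most $d$ satisfies $\|\varphi\|_*\le(1+2d)\|\varphi\|$.

Write $(1+x)\e^{-x}=\e^{-x^2/2+x^3/3}\{1+x^4E(x)\}$, with $E$ entire. Then
\begin{equation}\label{Rprod}
R=\e^{\Delta F}\prod_{k\ge1}(1+\Delta t_k),\qquad F:=\frac1\Delta\sum_{k\ge1}\Big(\frac{x_k^3}3-\frac{x_k^2}2\Big),\quad t_k:=\frac{x_k^4E(x_k)}\Delta.
\end{equation}
Since $\|x_k^r/\Delta\|_*\ll rk(2/k)^{r-1}$, we have $\|t_k\|_*\ll1/k^2$. Also $t_k(1)=0$.

The coefficient of $z^j$ in $(1-z^k)^r/\Delta$ is $\sum_{i=1}^r(-1)^{i-1}\binom ri\one_{k>j/i}$. With $\tau_r(x):=\sum_{k>x}k^{-r}$, it follows that
\[
F_j=-\tfrac12\{2\tau_2(j)-\tau_2(j/2)\}-\tfrac13\{3\tau_3(j)-3\tau_3(j/2)+\tau_3(j/3)\}.
\]
Now $\tau_2(x)=1/(\lfloor x\rfloor+\frac12)+O(x^{-3})$ and $\tau_3(x)=1/(2x^2)+O(x^{-3})$. The leading terms cancel in both brackets, and we are left with
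\[
F_j=\frac{(-1)^{j+1}}{2j^2}+O\Big(\frac1{j^3}\Big).
\]
Hence $\sum_{j\ge J}|F_j|\ll1/J$ and $\sum_{j\ge J}F_j\ll1/J^2$, so that $F\in\mathcal B$. Taking $z=\e^{-\eta}$ and $\eta\to0+$ in the definition of $F$, we recognize a Riemann sum:
\[
F(1)=-\frac12\int_0^\infty\Big(\frac{1-\e^{-v}}v\Big)^2\dd v=-\log2.
\]
Expanding \eqref{Rprod} in $\mathcal B$, we get $R=1+\Delta H$ with $H\in\mathcal B$ and $H(1)=-\log2$.

Finally, for $|z|<1$, we have $n\Phi_n(z)\to\sum a_mz^m$ and $n\Psi_n(z)\to\e^{-\gamma}/\Delta$. Therefore $\sum a_mz^m=\e^{-\gamma}(1/\Delta+H)$.
\end{proof}

If $f$ is integrable, of bounded variation, and zero on the negative half-line, put $[f]:=\frac1n\sum_{m\ge0}f(m/n)z^m$. Then $\|[f]\|=\int|f|+O(1/n)$. Translating $f$ by at most $1/n$ changes $[f]$ by $O(1/n)$; in particular $\Delta[f]=O(1/n)$. We set $\varrho'(u)=-\varrho(u-1)/u$ for $u\ge1$ and $\varrho'(u)=0$ for $u<1$. Since $\varrho(u)\le1/\Gamma(u+1)$, the function $\varrho'$ is Lipschitz on $[1,\infty)$, and $\varrho$, $\varrho'$, $\varrho''$ are $\ll\e^{-u}$ there.

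Pointwise expansions for the coefficients of $\Psi_n$ go back to Gourdon \cite{Gou}. We need an expansion in norm.

\begin{lemma}\label{LP}
We have $\Psi_n=[\varrho_0]+\frac1n[g_0]+O(1/n^2)$.
\end{lemma}

\begin{proof}
Let $c(m)$ be the coefficient of $z^m$ in $\exp\sum_{k\le n}z^k/k$. Then $c(m)=1$ for $0\le m\le n$, and $mc(m)=\sum_{k=1}^nc(m-k)$ for $m>n$. Put $\nu:=n+\frac12$ and $\phi(x):=\varrho((x+\frac12)/\nu)$. For $m>n$, we have $(m+\frac12)\phi(m)=\int_{m-\nu}^m\phi(x)\dd x$, whence
\begin{align*}
\delta(m)&:=m\phi(m)-\sum_{k=1}^n\phi(m-k)\\
&=\int_{m-1/2}^m\{\phi(x)-\phi(m)\}\dd x+\sum_{k=1}^n\int_{-1/2}^{1/2}\{\phi(m-k+y)-\phi(m-k)\}\dd y.
\end{align*}
The first integral is $\ll\e^{-m/\nu}/n$. The others are $\ll\e^{-m/\nu}/n^2$, except the one with $m-k=n$, which is $\ll1/n$ and occurs only if $m\le2n$. Thus $\sum_{m>n}|\delta(m)|\ll1$.

The summable sequence $d(m):=|\phi(m)-c(m)|$ vanishes for $m\le n$. For $m>n$, it satisfies $md(m)\le\sum_{k=1}^nd(m-k)+|\delta(m)|$. As $\sum_{j<m\le j+n}1/m\le\log2$ for $j>n$, we obtain
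\[
\sum_md(m)\le(\log2)\sum_md(m)+O(1/n),
\]
and so $\sum_md(m)\ll1/n$. Since $\exp(-\sum_{k\le n}1/k)=\e^{-\gamma}\{1+O(1/n^2)\}/\nu$, this gives
\[
\Psi_n=\frac1\nu\sum_{m\ge0}\varrho_0\Big(\frac{m+1/2}\nu\Big)z^m+O\Big(\frac1{n^2}\Big).
\]
With $u:=m/n$, the argument of $\varrho_0$ is $u+(1-u)/(2\nu)$, which lies between $u$ and $1$. By Taylor's formula, the $m$-th coefficient is $\varrho_0(u)/n+g_0(u)/n^2+O(\e^{-u/2}/n^3)$.
\end{proof}

We may now complete the proof, assuming $n\ge3$. Put $W:=\frac12\sum_{k>n}x_k^2$, so that $W=O(1/n)$. Then
\[
\Phi_n=\Psi_nR\prod_{k>n}\frac{\e^{x_k}}{1+x_k}=\Psi_n(1+\Delta H)(1+W)+O\Big(\frac1{n^2}\Big).
\]
By Lemma \ref{LP} and Taylor's formula,
\[
\Delta\Psi_n=\Delta[\varrho_0]+O\Big(\frac1{n^2}\Big)=\frac{\e^{-\gamma}}n+\frac{[\varrho_0']}n+O\Big(\frac1{n^2}\Big).
\]
In particular $\Delta\Psi_n=O(1/n)$, and therefore
\begin{equation}\label{three}
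\Phi_n=\Psi_n+H\Delta\Psi_n+[\varrho_0]W+O(1/n^2).
\end{equation}
Since $(H+\log2)/\Delta\in\mathcal A$ and $\Delta[\varrho_0']=O(1/n)$, Lemma \ref{LR} gives
\[
H\Delta\Psi_n=\frac1n\sum_{m\ge0}b_mz^m-\frac{\log2}n[\varrho_0']+O\Big(\frac1{n^2}\Big).
\]
Next, $x_k^2=(1-2z^k+z^{2k})/k^2$ and $z^k[\varrho_0]=[\varrho_0(\cdot-k/n)]$. Replacing the sum over $k>n$ by an integral in $v=k/n$, we get $[\varrho_0]W=\frac1n[g_1]+O(1/n^2)$, where
\[
g_1(u):=\frac12\int_1^\infty\{\varrho_0(u)-2\varrho_0(u-v)+\varrho_0(u-2v)\}\frac{\dd v}{v^2}=\frac{\varrho_0(u)}2-\int_1^2\varrho_0(u-v)\frac{\dd v}{v^2}.
\]
As $g_0+g_1-(\log2)\varrho_0'=g$, inserting these estimates and Lemma \ref{LP} into \eqref{three} proves \eqref{expansion}.

Formula \eqref{vn} follows because $g(m/n)=0$ for $m<n$, while $\sum_{m\ge n}|b_m|\ll1/n$. For \eqref{TY}, subtract Lemma \ref{LP} from \eqref{expansion} and use $\sum_m\min(|b_m|,1/n)\ll1/\sqrt n$.

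\section{Proof of Theorem \ref{T2}}

From now on, implied constants may depend on $u$ and on the sequence $\{m_n\}$. We write $\F_k:=\sigma(Z_1,\dots,Z_k)$ and $S_k:=Z_1+\dots+Z_k$. Thus $\EE(T_k)=k$ and $T_k\le kS_k\le k^2$, and $S_k\sim\log k$ almost surely by Kolmogorov's strong law. For $1\le k\le n$, put
\[
T_{k,n}:=T_n-T_k,\qquad p_{k,n}(j):=\PP(T_{k,n}=j),\qquad p_n(m):=\PP(T_n=m)=p_{1,n}(m-1).
\]
Clearly $p_{k,n}(0)=k/n$, and $p_{k,n}(j)=0$ for all other $j\le k$. We set $p^*_{k,n}(j):=p_{k,n}(j)\one_{j\ne0}$. Theorem \ref{T1} gives
\begin{equation}\label{llt}
p_n(m)=\frac1n\varrho_0\Big(\frac mn\Big)+O\Big(\frac1{n^2}\Big)\qquad(m\asymp n).
\end{equation}

The next lemma rests on the size-bias identity, a standard tool in this context \cite{ABT}.

\begin{lemma}
For $1\le k\le n$, $j>k$ and integers $t\ge0$, we have
\begin{gather}
p_{k,n}(j)\le2/\max(j,n),\label{p1}\\
jp_{k,n}(j)=\PP(j-n\le T_{k,n}<j-k)+O\Big(\frac{\log(2n/k)}n\Big),\label{p2}\\
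p_{k,n}(m-t)-p_n(m)\ll\frac{(k+t)\log(2n/k)}{mn}\qquad(m\ge2k+2t),\label{p3}\\
\sum_m|p_{k,n}(m-t)-p_n(m)|\ll\frac{k+t}n\log^2(2n/k).\label{p4}
\end{gather}
\end{lemma}

\begin{proof}
Write $p:=p_{k,n}$, $p^*:=p^*_{k,n}$, and let $q_l(x):=\PP(T_{k,n}-lZ_l=x)$ for $k<l\le n$. Then
\[
jp(j)=\sum_{k<l\le n}q_l(j-l),\qquad p(x)=\Big(1-\frac1l\Big)q_l(x)+\frac1lq_l(x-l).
\]
Hence $q_l\le2p$ and $jp(j)\le2\PP(T_{k,n}<j)$. If $j\le n$, the last event forces $Z_j=\dots=Z_n=0$, which has probability $(j-1)/n$. This proves \eqref{p1}. Moreover $|q_l(j-l)-p(j-l)|\le2\{p(j-l)+p(j-2l)\}/l$. Summing over $l$ by means of \eqref{p1} gives \eqref{p2}, since the terms involving $p(0)$ contribute $\ll1/n$.

By \eqref{p1}, $T_{k,n}$ falls in a set of $\ell$ integers with probability at most $(k+2\ell)/n$. It follows that, for every integer $j'$,
\[
j|p^*(j)-p^*(j')|\ll\{k+|j-j'|+\log(2n/k)\}/n.
\]
Indeed, this comes from \eqref{p1} and \eqref{p2} if $j'>k$, and from \eqref{p1} alone otherwise. Take $j=m-t$ and $j'=m-T_k$. Since $p_n(m)=\EE(p^*(m-T_k))+kp_k(m)/n$ and $p_k(m)\ll1/m$, we obtain \eqref{p3}. For \eqref{p4}, use \eqref{p1} when $m<2k+2t$, Markov's inequality when $m>n^2/k$, and \eqref{p3} in between.
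\end{proof}

We now approximate $L_N$ by a martingale, following Gordin's method \cite{Gor}. For $n\ge k$, put $e_{k,n}(t):=p^*_{k,n}(m_n-t)-p_n(m_n)$. As $m_n\asymp n$, \eqref{p1} and \eqref{p3} give
\begin{equation}\label{ekn}
e_{k,n}(t)\ll\min\Big\{\frac1n,\frac{(k+t)\log(2n/k)}{n^2}\Big\}.
\end{equation}
Define $G_k:=A_k+B_k$, where
\begin{equation}\label{AB}
0\le A_k(t):=\sum_{n\ge k,\ m_n=t}\frac kn\le\vartheta(t),\qquad B_k(t):=\sum_{n\ge k}e_{k,n}(t)\ll\log\Big(2+\frac tk\Big).
\end{equation}
Then $G_k(T_k)=\sum_{n\ge k}\{\PP(T_n=m_n\mid\F_k)-p_n(m_n)\}$. Hence
\begin{equation}\label{mart}
M_k:=L_{k-1}-\EE(L_{k-1})+G_k(T_k)
\end{equation}
is a martingale with $M_1=0$. Its increments are
\[
M_k-M_{k-1}=\Big(Z_k-\frac1k\Big)D_k,\qquad D_k:=G_k(T_{k-1}+k)-G_k(T_{k-1}),
\]
and its predictable variation is $V_N:=\sum_{2\le k\le N}(1-1/k)D_k^2/k$. We put $w_N:=\EE(V_N)=\EE(M_N^2)$.

\medskip
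We next show that, if $k\to\infty$ and $t/k\to x>0$, then
\begin{equation}\label{Blim}
B_k(t)\to B(x):=\int_1^\infty\{\omega(uy-x,y)-\varrho_0(u)\}\frac{\dd y}y.
\end{equation}
Let $y>1$ and $n=\lfloor ky\rfloor$. The characteristic function of $T_{k,n}/k$ tends to $\exp\int_1^y(\e^{i\tau v}-1)\dd v/v$. The limit law therefore has an atom $1/y$ at $0$ and density $\omega(\cdot,y)/y$. The definition of $\omega$ implies
\[
w\,\omega(w,y)=\one_{(1,y]}(w)+\int_{w-y}^{w-1}\omega(v,y)\dd v.
\]
So \eqref{p2} shows that $kp^*_{k,n}(m_n-t)\to\omega(uy-x,y)/y$, unless $uy-x\in\{1,y\}$. This excludes at most two values of $y$. Also $kp_n(m_n)\to\varrho_0(u)/y$ by \eqref{llt}. Now \eqref{Blim} follows from \eqref{ekn} by dominated convergence. Since it holds along all sequences with $t/k\to x$, the function $B$ is continuous on $(0,\infty)$ and the convergence is locally uniform.

We can now evaluate the variance. For $k\le n$, the covariance of $\one_{T_k=m_k}$ and $\one_{T_n=m_n}$ is $p_k(m_k)\{(k/n)\one_{m_k=m_n}+e_{k,n}(m_k)\}$. By \eqref{ekn}, we have $\sum_{k\le N}p_k(m_k)\sum_{n>N}|e_{k,n}(m_k)|\ll1$. Moreover $k/n\to1$ when $m_k=m_n$ and $n\to\infty$. Since $B(u)=\chi(u)$, \eqref{llt} and \eqref{Blim} yield
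\begin{equation}\label{var0}
s_N^2=\varrho_0(u)\{\Sigma_N+2\chi(u)\log N\}+o(\Sigma_N).
\end{equation}

A lower bound is still needed. For fixed $0<a<b$, we have
\[
\frac1k\sum_{ak<t\le bk}A_k(t)=\sum_{\substack{n\ge k\\ ak<m_n\le bk}}\frac1n\to\int_a^b\one_{x>u}\frac{\dd x}x.
\]
Put $G(x):=B(x)+\one_{x>u}/x$. Then
\[
\frac1k\sum_{ak<t\le bk}\{G_k(t+k)-G_k(t)\}\to\int_a^b\{G(x+1)-G(x)\}\dd x.
\]
The integrand has a jump at $x=u$, so we may choose $a$ and $b$ to make the integral non-zero. By \eqref{llt}, $\EE|D_k|\gg1$ for large $k$, and hence $w_N\gg\log N$.

On the other hand, $\EE(A_k(T_k))=\sum_{n\ge k}kp_k(m_n)/n\ll1$. By \eqref{AB} and the hypothesis on $\vartheta$, this gives $\EE(G_k(T_k)^2)\ll(\log2k)^\alpha$. Thus \eqref{mart} implies $s_N^2\sim w_{N+1}\gg\log N$. Together with \eqref{var0}, this proves \eqref{var}.

\medskip
Assume now that $\Sigma_N\gg(\log N)^\beta$ with $\beta>2\alpha$; when $\alpha<\frac12$, we may take $\beta=1$. By \eqref{AB},
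\begin{equation}\label{Dk}
|D_k|+|G_k(T_k)|\ll(\log2k)^\alpha+\log(2+T_k/k)\ll\log2k.
\end{equation}
In particular $w_{N+1}-w_N\to0$, so $s_N^2\sim w_N$. The variable $\log(2+T_k/k)$ has bounded fourth moment. Hence, for some $\delta>0$,
\begin{equation}\label{four}
\sum_{2\le k\le N}\frac{\EE(D_k^4)}k\ll(\log N)^{2\alpha}w_N+\log N\ll w_N^{2-2\delta}.
\end{equation}

Let $2\le k\le n\le N$. If $n\le k(\log N)^6$, we bound the covariance of $D_k^2$ and $D_n^2$ by $\EE(D_k^4)+\EE(D_n^4)$. Otherwise, \eqref{p4} and \eqref{Dk} show that it is $\ll(\log N)^4(k/n)\log^2(2n/k)$. Summing, we get
\[
\VV(V_N)\ll w_N^{2-2\delta}\log_2N+1\ll w_N^{2-\delta}.
\]
Choose $N_r$ with $w_{N_r}\sim r^{2/\delta}$. By Chebyshev's inequality and the Borel--Cantelli lemma, $V_{N_r}\sim w_{N_r}$ almost surely. Since $V_N$ is non-decreasing, $V_N\sim w_N$ almost surely.

We conclude with two classical results on martingales.
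\begin{itemize}
\item If $V_N/w_N\to1$ in probability and $\sum_{k\le N}\EE((M_k-M_{k-1})^4)=o(w_N^2)$, then $M_N/\sqrt{w_N}$ tends in law to a standard Gaussian variable (Brown \cite{Br}).
\item If $V_N\to\infty$ and $|M_k-M_{k-1}|\le\varepsilon_k\sqrt{V_k/\log_2V_k}$ for a predictable sequence $\varepsilon_k\to0$, almost surely, then $\limsup\pm M_N/\sqrt{2V_N\log_2V_N}=1$ almost surely (Stout \cite{St}).
\end{itemize}
The first applies by \eqref{four}. The second applies because $D_k$ is predictable and, almost surely, the left-hand side of \eqref{Dk} is $\ll(\log k)^\alpha+\log_2k\ll w_k^{1/2-\delta'}$ for some $\delta'>0$. The same bound shows that $G_k(T_k)$ is negligible in \eqref{mart}. This proves Theorem \ref{T2}.

When $m_n=\lfloor un\rfloor$, we have $\EE(L_N)=\varrho_0(u)\log N+O(1)$ and $\vartheta(m)\in\{q,q+1\}$ for large $m$. Hence $\vartheta(m)^2=(2q+1)\vartheta(m)-q(q+1)$ and $\Sigma_N\sim\{2q+1-uq(q+1)\}\log N$. This gives \eqref{sigma}.

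\section{Proof of Theorem \ref{T3}}

For a set $\M$ of integers and $N\le\infty$, let $L_N(\M)$ be the number of $n\le N$ such that $T_n=m_n\in\M$. We write $L_N^0(\M):=L_N(\M)-\EE(L_N(\M))$ when $N$ is finite. The letter $C$ denotes a large constant, and $\Omega_N$ is the event $\{S_N\le2\log N\}$. Almost surely, $\Omega_N$ occurs for all large $N$.

\begin{lemma}\label{Bern}
Let $h\ge1$, $H\ge1$, $N\ge16$, and assume that $\vartheta\le h$ on $\M$. On $\Omega_N$, outside an event of probability at most $3\e^{-H}$, we have
\[
\max_{K<N}|L^0_K(\M)|\ll\sqrt{hH\log N}+(h+\log_2N)H,
\]
with a constant independent of $\M$, $h$, $H$ and $N$.
\end{lemma}

\begin{proof}
Restrict the sums \eqref{AB} to those $n$ with $m_n\in\M$. The same bounds hold, now with $A_k\le\vartheta\one_\M\le h$, and \eqref{mart} becomes a martingale attached to $L_N(\M)$. On $\Omega_N$, both $|D_k|$ and $|G_k(T_k)|$ are at most $d:=C(h+\log_2N)$ for $k\le N$.

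Put $y_k:=(\vartheta\one_\M)(T_{k-1}+k)$, with $T_0:=0$. Then $A_k(T_{k-1}+k)\le y_k$. Moreover $\sum_kA_k(t)/k\le(\vartheta\one_\M)(t)$ for each $t$, and the distinct values of $T_1,\dots,T_N$ are the numbers $T_{k-1}+k$ with $k\le N$ and $Z_k=1$. Since $\sum_{k\le N}T_{k-1}/k^2\le S_N$, we obtain on $\Omega_N$
\[
V_N\ll h\sum_{k\le N}\frac{y_k}k+h\sum_{k\le N}Z_ky_k+\log N.
\]
The sequence $T_{k-1}+k$ is strictly increasing and $\sum_{m\le x}\vartheta(m)\ll x$. Hence $\sum_{k\le K}y_k\ll T_{K-1}+K$, and partial summation gives $\sum_{k\le N}y_k/k\ll\log N$ on $\Omega_N$.

As $y_k/h$ is predictable and lies in $[0,1]$, the expectation of $\exp\sum_{k\le N}(Z_k-2/k)y_k/h$ is at most $1$. So, outside an event of probability at most $\e^{-H}$, we have $\sum_{k\le N}Z_ky_k\le2\sum_{k\le N}y_k/k+hH$. On $\Omega_N$, this implies $V_N\le v:=Ch(\log N+hH)$.

Freedman's inequality \cite{Fre} states that a martingale started at $0$, with increments bounded by $d$, satisfies
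\[
\PP\Big(\max_{k\le N}|M_k|\ge x,\ V_N\le v\Big)\le2\exp\Big(-\frac{x^2}{2(v+dx)}\Big).
\]
We apply it with $x:=2\sqrt{vH}+2dH$ to the martingale with increments $(Z_k-1/k)D_k\one_{|D_k|\le d}$, which coincides with $M$ up to time $N$ on $\Omega_N$. The right-hand side is at most $2\e^{-H}$.
\end{proof}

To prove \eqref{general}, apply the lemma with $N=N_r:=2^{2^r}$, $\M=\{m_n:n\le N_r\}$, $h=\Theta_{N_{r-1}}$ and $H=2\log r$. The Borel--Cantelli lemma then gives the required bound on each range $[N_{r-1},N_r)$.

\medskip
Large multiplicities need other estimates. By \eqref{p1} and the independence of the increments of $T_n$, every finite set $\mathcal N$ of indices satisfies
\begin{equation}\label{joint}
\PP(T_n=m_n\text{ for all }n\in\mathcal N)\le\prod_{m\in\{m_n:\,n\in\mathcal N\}}\frac Cm.
\end{equation}
Expanding $\prod_n\{1+(\e^\theta-1)\one_{T_n=m_n\in\M}\}$, we deduce that, for finite $\M$ and $\theta\ge0$,
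\begin{equation}\label{expo}
\log\EE\big(\e^{\theta L_\infty(\M)}\big)\le C\sum_{m\in\M}\frac{\e^{\theta\vartheta(m)}-1}m.
\end{equation}
When $\vartheta(m)\ge1$, let $n^-(m)$ and $n^+(m)$ be the least and the greatest $n$ with $m_n=m$. Both are $\asymp m$. Once $T_n=m$ for some $n$ between them, the value $m$ is kept until time $n^+(m)$ with conditional probability $n/n^+(m)\gg1$. Hence
\begin{equation}\label{single}
\PP(L_\infty(\{m\})>0)\ll p_{n^+(m)}(m)\ll1/m.
\end{equation}

\medskip
\emph{Assume first that} (ii) \emph{holds.} Put $\M^*:=\{m:\vartheta(m)>\log m\}$. We shall prove that
\begin{equation}\label{trunc}
L_N=\EE(L_N)-\EE(L_N(\M^*))+o(\log N)\quad\text{a.s.}
\end{equation}
By \eqref{llt}, condition (i) is equivalent to $\EE(L_N(\M^*))=o(\log N)$. So \eqref{trunc} settles the theorem under (ii).

Fix $\varepsilon\in(0,1)$ and put $H_r:=\min\{\log(1/P_r(\varepsilon)),2\log r\}$. Then $\sum_r\e^{-H_r}<\infty$, and in particular $H_r\to\infty$. For large $r$, let $J_r$ be the largest power of $2$ not exceeding $H_r$. The definition of $P_r(\varepsilon)$ gives
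\begin{equation}\label{lam}
\lambda_r(\varepsilon/j)\le j\e^{-H_r/j}\qquad(1\le j\le J_r).
\end{equation}
Split $I_r$ into three sets $\M_r^1$, $\M_r^2$, $\M_r^3$, according as
\[
\vartheta(m)\le2^r\varepsilon/J_r,\qquad2^r\varepsilon/J_r<\vartheta(m)\le2^r\varepsilon,\qquad\vartheta(m)>2^r\varepsilon.
\]
The constants below do not depend on $\varepsilon$.

Apply Lemma \ref{Bern} to $\M_r^1$, with $h=2^r\varepsilon/J_r$, $H=H_r$ and $N=\lceil\exp2^{r+2}\rceil$. Almost surely, for large $r$, it gives $\sup_K|L_K^0(\M_r^1)|\ll2^r\sqrt\varepsilon$.

Cut $\M_r^2$ into the ranges $2^r\varepsilon/j<\vartheta(m)\le2^{r+1}\varepsilon/j$, where $j=2,4,\dots,J_r$. With $\theta:=H_r/(2^{r+2}\varepsilon)$, \eqref{expo} and \eqref{lam} give
\[
\log\EE\big(\e^{\theta L_\infty(\M_r^2)}\big)\ll\sum_jj\e^{-H_r/(2j)}\ll H_r.
\]
Hence $L_\infty(\M_r^2)\ll2^r\varepsilon$ outside an event of probability at most $\e^{-H_r}$. By Jensen's inequality, the mean of this variable obeys the same bound.

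Finally, $\lambda_r(\varepsilon)\le\e^{-H_r}$. By \eqref{single}, almost surely $L_\infty(\M_r^3)=0$ for large $r$. The set $\M_r^3$ contains $\M^*\cap I_r$, and $\EE(L_\infty(\M_r^3\setminus\M^*))\ll2^r\lambda_r(\varepsilon)=o(2^r)$.

Only those $r$ with $2^r\ll\log N$ contribute to $L_N$. Summing over them, we obtain \eqref{trunc} with remainder $O(\sqrt\varepsilon\log N)$ for large $N$. Since $\varepsilon$ is arbitrary, \eqref{trunc} is proved.

\medskip
\emph{Assume now that} (ii) \emph{fails} for some $\varepsilon>0$. Then $\sum P_r(\varepsilon)$ diverges over a set $\mathcal R$ of indices, all congruent modulo $3$, on which $P_r(\varepsilon)\ge1/r^2$. For large $r\in\mathcal R$, write
\[
P_r(\varepsilon)=\xi^j,\qquad\xi=\min\{\tfrac12,\lambda_r(\varepsilon/j)/j\},
\]
so that $j\le3\log r$ and $\xi\ge1/r^2$. Call $m\in I_r$ \emph{heavy} if $\vartheta(m)>2^r\varepsilon/j$, and give it the weight $1/m$. The heavy integers have total weight at least $j\xi$.

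Let $\Lambda$ and then $Q$ be large fixed integers. Divide $I_r$ into $Q$ intervals of logarithmic length $2^r/Q$. One of them, say $I$, carries weight at least $j\xi/Q$. An interval $[x,\Lambda x]$ carries weight $\ll j/(2^r\varepsilon)=o(\xi)$, because $\sum_{x\le m\le\Lambda x}\vartheta(m)/m\ll1$. Put $l:=\lceil j/\sqrt Q\rceil\le j$. Scanning $I$ from left to right, we can thus select sets $\mathcal G_1,\dots,\mathcal G_l$ of heavy integers, of weights $\mu_i\in[\xi/(2Q),\xi/Q]$, such that $\min\mathcal G_{i+1}\ge\Lambda\max\mathcal G_i$.

Let $U_m$ be the indicator of the event that $T_n=m$ for all $n\in[n^-(m),n^+(m)]$, and put
\[
X:=\prod_{i\le l}\sum_{m\in\mathcal G_i}U_m.
\]
By \eqref{llt}, $\EE(U_m)\gg1/m$. If $m'\ge\Lambda m$ and $\Lambda$ is large enough, \eqref{llt} and \eqref{p3} give
\[
\EE(U_{m'}\mid T_{n^+(m)}=m)=p_{n^+(m),n^-(m')}(m'-m)\frac{n^-(m')}{n^+(m')}\gg\frac1{m'}.
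\]
The Markov property now yields $\EE(X)\ge\prod_i(\mu_i/C)$, while \eqref{joint} yields $\EE(X^2)\le\prod_i(C\mu_i+C^2\mu_i^2)$. By the Cauchy--Schwarz inequality,
\[
\PP(X>0)\ge(c_0\xi/Q)^l,
\]
where $c_0\in(0,1)$ is independent of $Q$ and $r$. If $j\le\sqrt Q$, then $l=1$ and the right-hand side is at least $c_0\xi^j/Q$. If $j>\sqrt Q$, then $l\le2j/\sqrt Q$ and $c_0\xi/Q\ge\xi^{1+2\log(Q/c_0)}$, so it is at least $\xi^j$ when $Q$ is large. In both cases, the event $E_r:=\{X>0\}$ has probability $\gg_QP_r(\varepsilon)$.

This event depends only on those $T_n$ with $\exp2^r\ll n\ll\exp2^{r+1}$. The earlier events of the family belong to $\F_k$ for some $k\asymp\exp2^{r-2}$. Since $T_k\le k^2$, \eqref{p4} shows that
\[
\PP(E_r\mid\F_k)=\PP(E_r)+O\big(4^r\exp(-2^{r-1})\big).
\]
By L\'evy's conditional form of the Borel--Cantelli lemma, infinitely many $E_r$ occur almost surely.

On $E_r$, we have $L_\infty(I)\ge2^r\varepsilon l/j\ge2^r\varepsilon/\sqrt Q$. But \eqref{asllt} would imply $L_\infty(I)\le\{\varrho_0(u)/Q+o(1)\}2^r$. These bounds are incompatible when $Q>1/\varepsilon^2$. So \eqref{asllt} has probability zero, and Theorem \ref{T3} is proved.

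\medskip
It remains to give the examples announced in the introduction. Let $\ell(x)$ be either $(\log x)^\alpha$ with $0<\alpha<1$, or $c\log x/\log_3x$ with $c>0$. Cut the positive integers into consecutive runs, the run starting at $\nu$ having length $\lceil\ell(\nu)\rceil$ for large $\nu$. Put $m_n:=\lceil u\nu\rceil$ on that run. This sequence is non-decreasing, $m_n=un+O(\ell(n))$, and $\vartheta(m)\sim\ell(m)$ along the values taken.

In the first case, $\Sigma_N\asymp(\log N)^{1+\alpha}$. Theorem \ref{T2} applies with $\beta=1+\alpha$ and shows that \eqref{general} is attained. For $\alpha=0$, the same is true of $m_n=\lfloor un\rfloor$.

In the second case, fix $\varepsilon<\min\{c/2,1/(2u)\}$ and take $j:=\lceil(2\varepsilon/c)\log r\rceil$. For large $r$, every value $m\in I_r$ of the sequence satisfies $2^r\varepsilon/j<\vartheta(m)\le\{2c+o(1)\}2^r/\log r$. Since $\sum_{m\in I_r}\vartheta(m)/m\sim2^r/u$, we get $\lambda_r(\varepsilon/j)\ge j/2$. Hence $P_r(\varepsilon)\ge2^{-j}\ge1/(2r)$. Condition (ii) fails, and so \eqref{asllt} fails almost surely.

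\end{document}
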